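\documentclass[aps,twocolumn,longbibliography]{revtex4-1}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\T}{\mathsf{T}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\title{A Sharp Finite-Time Infimum Law for Markov Steady States:\\ Random-Matrix Bounds and Applications to Molecular Motors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove sharp finite-time bounds on the average extrema of entropy production in Markov steady states. For finite jump networks of any topology and for overdamped diffusions in periodic domains, the average minimum lies at all times above that of a drift-diffusion process with the same dissipation rate. This establishes a master curve observed in double-dot experiments and strengthens the infimum law at every finite time. If the entropy changes in multiples of a step $A$, the bound improves to the Mar\v{c}enko-Pastur formula of the biased random walk. The same bounds control the maximum, and we determine all cases of equality. For processes with a single step size and for diffusions, it follows that the Mar\v{c}enko-Pastur spectrum gives the fastest possible relaxation of the average minimum and the stochastically earliest time of the global minimum. We apply these results to molecular motors with internal states, substeps and mutual exclusion.
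\end{abstract}

\maketitle

\section{Introduction}

Molecular motors, enzymes and single-electron devices exchange energies comparable to the thermal energy with their surroundings. Their entropy production $S(t)$ grows on average, but single trajectories contain episodes in which it decreases~\cite{seifert}. A motor then steps against its chemical bias, or an electron tunnels against the applied voltage. The depth of these episodes is a question of extreme-value statistics, and it bears on the reliability of small machines.

General answers have come from the fact that $e^{-S(t)}$ is a martingale in a steady state~\cite{chetrite,neri2017,review}. Here and below, entropy is measured in units of $k_{\rm B}$. The martingale property yields the infimum law $\langle S_{\min}(t)\rangle\geq-1$ for the minimum of $S$ on $[0,t]$~\cite{neri2017}. Later work has treated stopping times~\cite{neri2019}, survival probabilities of work and heat~\cite{manzano}, global infima of edge currents~\cite{polettini1,polettini2}, and upper bounds on dissipation from the joint law of the extrema~\cite{limkumnerd}. The infimum law itself involves neither the observation time $t$ nor the entropy production rate $\sigma$, so it says little about a finite measurement.

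Explicit finite-time curves are known for homogeneous models. Guillet, Rold\'an and J\"ulicher~\cite{guillet} solved the one-dimensional (1D) biased random walk. They found that its average minimum relaxes with a Mar\v{c}enko-Pastur spectrum of timescales. They also obtained the supremum law $\langle S_{\max}(t)\rangle-\langle S(t)\rangle\leq1$ and suggested that the link with random matrices reaches beyond their model. Singh \emph{et al.}~\cite{singh} measured $\langle S_{\min}(t)\rangle$ in an electronic double dot. Plotted against $\sigma t$, their data lie above a master curve, the average minimum of a drift-diffusion process. To our knowledge, this observation has remained without proof. Does it hold in every network? What remains of the Mar\v{c}enko-Pastur formula when a motor has internal states? How soon can entropy production reach its lowest value?

In this article we answer these questions by showing that the exact formula of Ref.~\cite{guillet} and its diffusion limit are general bounds, Eqs.~\eqref{eq:main0} and~\eqref{eq:mainA}. The first is the best possible bound in terms of $\sigma$ and $t$. Our proof starts from the entropic time of Pigolotti \emph{et al.}~\cite{pigolotti}, which determines those statistics of $S$ that do not depend on the speed of the clock. Finite-time extrema do depend on it. We control them by extending entropic time into the past and applying a pathwise inequality for a sliding window.

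Section~\ref{sec2} defines the processes and states the bounds. Section~\ref{sec3} derives their consequences for relaxation spectra and for the time of the minimum. Section~\ref{sec4} treats molecular motors, and Sec.~\ref{sec5} discusses the scope of the results. Complete proofs are given in the Appendices.

\section{Extreme-value statistics of Markov steady states}
\label{sec2}

We consider two classes of stationary, continuous-time Markov processes $Z(t)$, $t\in\mathbb{R}$, whose states are even under time reversal.

A \emph{jump process} has finitely many states and irreducible dynamics. Each transition $e$ leads from a state $x$ to a state $y$ at a rate $k_e>0$ and has a reverse $\bar e$. Several transitions may join the same states, and $x=y$ is allowed, so periodic lattice models are included through their unit cell. A trajectory records which transitions occur. With $p$ the stationary distribution, the flux, current and entropy step of $e$ are
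\begin{equation}
F_e=p_xk_e,\quad J_e=F_e-F_{\bar e},\quad a_e=\ln\frac{F_e}{F_{\bar e}}.
\label{eq:flux}
\end{equation}
The entropy production $S(t)$ is the sum of the steps $a_e$ made in $(0,t]$, and its mean rate is $\sigma=\sum_{a_e>0}J_ea_e$.

A \emph{diffusion} moves on a torus of any dimension, with a smooth drift and a smooth positive definite diffusion matrix $\mathbf{D}$. With $p$ and $\bm J$ the stationary density and current,
\begin{equation}
S(t)=\int_0^t\frac{\mathbf{D}^{-1}\bm J}{p}\circ\dd Z,\qquad
v_S=\frac{\bm J\cdot\mathbf{D}^{-1}\bm J}{p^2},
\label{eq:diff}
\end{equation}
where $\circ$ denotes the Stratonovich product, and $\sigma=\langle v_S\rangle$.

We assume $\sigma>0$, since otherwise $S$ vanishes identically. We write $S_{\min}(t)$ and $S_{\max}(t)$ for the extrema of $S$ on $[0,t]$, and $S_{\min}$ for its minimum on $[0,\infty)$.

We compare $S$ with reference processes $B_A(\theta)$ that produce entropy at unit rate. For $A>0$, let
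\begin{equation}
\delta=e^{-A},\qquad c=\frac{A}{1-e^{-A}},
\end{equation}
and let $B_A$ be the random walk with steps $\pm A$ and rates $q_+=1/[A(1-\delta)]$ and $q_-=\delta q_+$. For $A=0$, let $\delta=c=1$ and $B_0(\theta)=\theta+\sqrt2\,W(\theta)$, with $W$ a Wiener process. Define
\begin{equation}
\Phi_A(\theta)=-\Big\langle\min_{[0,\theta]}B_A\Big\rangle
=\Big\langle\max_{[0,\theta]}B_A\Big\rangle-\theta.
\label{eq:Phidef}
\end{equation}
The second equality follows by reading the increments of $B_A$ in reverse order. For $A>0$, Eq.~(12) of Ref.~\cite{guillet} states that
\begin{equation}
\Phi_A(\theta)=c\,\delta\int_{\lambda_-}^{\lambda_+}
\big(1-e^{-\theta/(c\lambda)}\big)\rho_\delta(\lambda)\,\dd\lambda,
\label{eq:PhiA}
\end{equation}
where $\lambda_\pm=(1\pm\sqrt\delta)^2$ and
\begin{equation}
\rho_\delta(\lambda)=\frac{\sqrt{(\lambda_+-\lambda)(\lambda-\lambda_-)}}{2\pi\delta\lambda}
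\end{equation}
is the Mar\v{c}enko-Pastur density~\cite{mp}. For $A=0$ one has the master curve~\cite{neri2017,singh}
\begin{equation}
\Phi_0(\theta)=\erf\frac{\sqrt\theta}{2}-\frac\theta2\erfc\frac{\sqrt\theta}{2}
+\sqrt{\frac\theta\pi}\,e^{-\theta/4}.
\label{eq:Phi0}
\end{equation}
It coincides with Eq.~\eqref{eq:PhiA} at $\delta=c=1$, see Appendix~\ref{app:d}.

Our main result has three parts.

\emph{(i) Every jump process and every diffusion satisfies, for all $t\geq0$,}
\begin{equation}
\begin{aligned}
\langle S_{\min}(t)\rangle&\geq-\Phi_0(\sigma t),\\
\langle S_{\max}(t)\rangle-\langle S(t)\rangle&\leq\Phi_0(\sigma t).
\end{aligned}
\label{eq:main0}
\end{equation}

\emph{(ii) If all steps $a_e$ of a jump process are integer multiples of $A>0$, then, for all $t\geq0$,}
\begin{equation}
\begin{aligned}
\langle S_{\min}(t)\rangle&\geq-\Phi_A(\sigma t),\\
\langle S_{\max}(t)\rangle-\langle S(t)\rangle&\leq\Phi_A(\sigma t).
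\end{aligned}
\label{eq:mainA}
\end{equation}

\emph{(iii) Any one of these inequalities is an equality at some $t>0$ if and only if the whole process $S$ has the law of the corresponding reference process, $B_0(\sigma t)$ or $B_A(\sigma t)$.}

Since $\Phi_0<1$, Eq.~\eqref{eq:main0} strengthens the infimum and supremum laws at every finite time. The gain is largest when $\sigma t$ is small, because $\Phi_0(\theta)\leq2\sqrt{\theta/\pi}$. In particular, an average minimum of a given depth has a minimal cost in dissipation,
\begin{equation}
\sigma t\geq\Phi_0^{-1}\big(|\langle S_{\min}(t)\rangle|\big)
\geq\frac\pi4\langle S_{\min}(t)\rangle^2.
\end{equation}

No better bound in terms of $\sigma$ and $t$ exists. A particle driven around a flat ring attains Eq.~\eqref{eq:main0}. Moreover, $\Phi_A$ is continuous in $A\geq0$ and vanishes as $A\to\infty$. At given $\sigma$ and $t>0$, the possible values of $\langle S_{\min}(t)\rangle$ therefore fill exactly the interval $[-\Phi_0(\sigma t),0)$. Parts (i) and (iii), applied to the walk, also give $\Phi_A(\theta)<\Phi_0(\theta)$ for $A,\theta>0$. Thus Eq.~\eqref{eq:mainA} is a strict further improvement.

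The proof first treats diffusions and \emph{single-step} processes, by which we mean jump processes with $a_e\in\{0,\pm A\}$. For these,
\begin{equation}
S(t)=B\big(\Theta(t)\big),\qquad\Theta(t)=\int_0^tv_S(Z(u))\,\dd u,
\label{eq:clock}
\end{equation}
where $v_S(x)$ is the mean rate of entropy production in state $x$ and $B$ is distributed as $B_A$. The clock has mean $\sigma t$ and $\Phi_A$ is concave. Jensen's inequality would therefore give the result if $\Theta$ were independent of $B$, but in general it is not. We use instead that Eq.~\eqref{eq:clock} also holds for $t<0$, and that the past and future halves of $B$ are independent of each other (Appendix~\ref{app:a}). The minimum is then bounded by two terms. One depends on $B$ alone, and the other is additive in time, so neither average depends on the fluctuations of the clock (Appendix~\ref{app:b}). Finally, an arbitrary network is approximated by single-step networks with the same currents (Appendix~\ref{app:c}).

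\section{Random-matrix bounds}
\label{sec3}

We now describe what becomes of the Mar\v{c}enko-Pastur spectrum in heterogeneous systems. In this section the process is either single-step or a diffusion, with $A=0$ in the latter case. By Eq.~\eqref{eq:clock}, its global minimum has the same law as that of $B_A$, so $\langle S_{\min}\rangle=-c\delta$. The system enters only through the relaxation function
\begin{equation}
R(t)=1-\frac{\langle S_{\min}(t)\rangle}{\langle S_{\min}\rangle}.
\end{equation}
With $\bar\tau=c/\sigma$, our bound on the minimum reads
\begin{align}
R(t)&\geq\int e^{-t/(\bar\tau\lambda)}\rho_\delta(\lambda)\,\dd\lambda\nonumber\\
&=\lim_{N\to\infty}\frac1N\Tr e^{-\mathbf{M}^{-1}t/\bar\tau}.
\label{eq:trace}
\end{align}
Here $\mathbf{M}=\mathbf{G}\mathbf{G}^T/N'$ is a Wishart matrix, where $\mathbf{G}$ is an $N\times N'$ matrix of independent standard Gaussian entries and $N'=\lceil N/\delta\rceil$. The second line is the Mar\v{c}enko-Pastur theorem~\cite{mp}. The trace formula of Ref.~\cite{guillet} thus describes the fastest relaxation that any such system can have at given $A$ and $\sigma$. Diffusions correspond to square matrices $\mathbf{G}$.

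For single-step processes, the relaxation is always a positive mixture of exponentials (Appendix~\ref{app:d}),
\begin{equation}
R(t)=\int_0^\infty e^{-t/\tau}\mu(\dd\tau),
\label{eq:spectrum}
\end{equation}
with $\mu$ a probability measure. This is true even if the generator of $Z$ has complex eigenvalues. Multiplying Eq.~\eqref{eq:trace} by $t^{n-1}$ and integrating gives
\begin{equation}
\int\tau^n\mu(\dd\tau)\geq\bar\tau^n\int\lambda^n\rho_\delta(\lambda)\,\dd\lambda,
\qquad n>0.
\label{eq:moments}
\end{equation}
Taking $n$-th roots and letting $n\to\infty$ shows that the upper edge of $\mu$ is at least
\begin{equation}
\tau_\infty=\bar\tau\lambda_+=\frac A\sigma\coth\frac A4>\frac4\sigma.
\end{equation}
The scale $4/\sigma$ also appears in the parabolic bound on large deviations of currents~\cite{pietzonka,gingrich}. That bound concerns exponential rates, whereas Eq.~\eqref{eq:trace} constrains the entire relaxation curve.

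The function $R$ also determines when the extreme event happens. Let $\T_{\min}$ be the first time at which $S$ attains its global minimum. In Appendix~\ref{app:d} we show that $P(\T_{\min}>t)=\delta R(t)$. Hence
\begin{equation}
P(\T_{\min}>t)\geq\delta\int e^{-t/(\bar\tau\lambda)}\rho_\delta(\lambda)\,\dd\lambda
\label{eq:Tmin}
\end{equation}
for all $t\geq0$. The reference process therefore reaches its minimum earliest in the sense of stochastic order. Since $\rho_\delta$ has mean one,
\begin{equation}
\sigma\langle\T_{\min}\rangle\geq|\langle S_{\min}\rangle|.
\end{equation}
The moments of $\rho_1$ are the Catalan numbers, so every diffusion obeys the sharp bounds
\begin{equation}
\sigma^n\langle\T_{\min}^n\rangle\geq\frac{(2n)!}{(n+1)!},\qquad n=1,2,\dots
\end{equation}

\section{Extrema statistics of motors with internal states}
\label{sec4}

We now turn to the displacement $X(t)$ of a molecular motor, measured in periods of its track. We denote its mean velocity by $v$.

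Consider first a motor that switches among finitely many conformations $i$, at rates that obey detailed balance and do not depend on position. In conformation $i$ it moves by $\pm n$ sites at rates $\nu_{i,n}e^{\pm nA/2}$, for finitely many $n$, without changing conformation. This describes dynamic disorder, pauses and variable step lengths. Here $S=AX$ and $\sigma=Av$, so Eq.~\eqref{eq:mainA} gives
\begin{equation}
\begin{aligned}
\langle X_{\min}(t)\rangle&\geq-\Phi_A(Avt)/A,\\
\langle X_{\max}(t)\rangle&\leq vt+\Phi_A(Avt)/A.
\end{aligned}
\label{eq:motor}
\end{equation}
At given velocity and affinity, the featureless walker makes the deepest backward excursions on average. This ordering does not extend to the tails. If only $n=1$ occurs, the probability of $X_{\min}(t)\leq-2$ is $q_-^2\langle v_S^2\rangle t^2/2+O(t^3)$, which disorder increases.

Equation~\eqref{eq:motor} also covers interacting motors. Let several motors hop on a finite ring at rates $\nu e^{\pm A/2}$, with at most one motor per site. The stationary distribution is uniform, so $S=AX$, where $X$ is the total displacement. This is a single-step process, and all results of Sec.~\ref{sec3} apply at any density below one.

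Next, consider a motor whose cycle is a sequence of substeps with arbitrary rates and total affinity $A>0$~\cite{kolomeisky}. Let $X$ be the net number of transitions through one substep, the mechanical one. All substeps carry the same current, so their entropy steps are positive and sum to $A$. Hence $|S-AX|<A$, and Eq.~\eqref{eq:main0} gives
\begin{equation}
-\langle X_{\min}(t)\rangle\leq1+\frac{\Phi_0(Avt)}{A}
\leq1+2\sqrt{\frac{vt}{\pi A}}.
\label{eq:stall}
\end{equation}
The infimum law gives only $1+1/A$, which diverges at stall. The bound~\eqref{eq:stall} stays finite there, because $v/A$ tends to the linear-response mobility.

The two-dimensional motor of Ref.~\cite{guillet} has entropy steps $\pm A_{\rm m}$, $\pm A_{\rm c}$ and $\pm A_{\rm m}\pm A_{\rm c}$, where $A_{\rm m}$ and $A_{\rm c}$ are the mechanical and chemical affinities. Its entropy extrema were estimated there by means of effective parameters. Equation~\eqref{eq:main0} bounds them rigorously at all times and for all forces. When both affinities are integer multiples of some $A$, so does Eq.~\eqref{eq:mainA}.

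Finally, the symmetry between maxima and minima found in Ref.~\cite{guillet} can fail in a heterogeneous system. Take a ring of three sites, with rates $\nu_je^{\pm A/2}$ from site $j$ to site $j\pm1$. Then (Appendix~\ref{app:e})
\begin{multline}
\langle S_{\max}(t)\rangle-\langle S(t)\rangle+\langle S_{\min}(t)\rangle\\
=\frac{A(\nu_1-\nu_2)(\nu_2-\nu_3)(\nu_1-\nu_3)}
{24(\nu_1^{-1}+\nu_2^{-1}+\nu_3^{-1})}\,t^4+O(t^5).
\label{eq:ring}
\end{multline}
For distinct $\nu_j$, the two extrema relax differently, although both obey Eq.~\eqref{eq:mainA}.

\section{Discussion}
\label{sec5}

We have shown that the biased random walk and its diffusion limit are extremal among Markov steady states. The results are: (i) optimal finite-time infimum and supremum laws, which prove the master curve of Ref.~\cite{singh}; (ii) a sharper law for commensurate steps, given by the formula of Ref.~\cite{guillet}; (iii) all cases of equality; (iv) random-matrix bounds on the relaxation of the minimum and on the distribution of its time.

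These laws do not follow from the martingale property, even when it is combined with stationarity. Appendix~\ref{app:e} constructs continuous processes with stationary increments for which $e^{-S}$ is a martingale and Eq.~\eqref{eq:main0} fails by a factor approaching $\sqrt{\pi/2}$. The additional ingredient in our proof is that the forward and the time-reversed dynamics share the same entropic clock.

This also marks the limits of the argument. The infimum law of Ref.~\cite{neri2017} holds for non-Markovian processes, whereas we assume Markovian dynamics in continuous time with even variables. We leave open the sharp finite-time laws for discrete time, for underdamped motion and for currents not proportional to entropy production. For the processes treated here, Eq.~\eqref{eq:main0} has no adjustable parameter and can be tested on short trajectories. A violation would show that the measured signal is not the total entropy production of such a steady state.

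\appendix

\section{Entropic time for the past and the future}
\label{app:a}

We extend $S$ to negative times by letting $-S(-t)$ be the entropy produced in $(-t,0]$. In this section we prove the following statement for single-step processes and diffusions. Equation~\eqref{eq:clock} holds for all real $t$, and $B(w)$ and $-B(-w)$, $w\geq0$, are independent copies of $B_A$.

By the ergodic theorem, almost surely
\begin{equation}
\Theta(t)/t\to\sigma\qquad(t\to\pm\infty).
\label{eq:lln}
\end{equation}
Thus the continuous nondecreasing function $\Theta$ maps $\mathbb{R}$ onto $\mathbb{R}$. We define
\begin{equation}
B(w)=S\big(\inf\{t:\Theta(t)>w\}\big).
\label{eq:Bdef}
\end{equation}

\subsection{Single-step processes}

Let $r_\pm(x)$ be the total rate of the transitions out of $x$ with $a_e=\pm A$, and let $v_S=A(r_+-r_-)$. Then $\langle v_S\rangle=\sigma$. In a steady state the currents out of $x$ sum to zero. Since $J_e=F_e(1-e^{-a_e})$, this gives
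\begin{equation}
r_+(x)(1-\delta)+r_-(x)(1-\delta^{-1})=0.
\end{equation}
Therefore
\begin{equation}
r_-(x)=\delta\,r_+(x),\qquad r_\pm(x)=q_\pm v_S(x).
\label{eq:rates}
\end{equation}

Condition on $Z(0)=x$. The processes that count up and down steps have no common jumps. Their compensators $q_\pm\Theta(t)$ are continuous and unbounded. By the time-change theorem for point processes~\cite{brown}, such counting processes become independent unit Poisson processes when each is parametrized by its compensator. Hence Eq.~\eqref{eq:clock} holds for $t\geq0$, and $B(w)$, $w\geq0$, has the law of $B_A$ for every $x$.

The reversed process $Z(-t)$ performs a transition $e$ out of $x$ at the rate $F_{\bar e}/p_x=k_ee^{-a_e}$. When it does so, $-S(-t)$ changes by $-a_e$. The up and down rates of $-S(-t)$ are therefore $r_-/\delta=r_+$ and $\delta r_+=r_-$. The same argument then gives Eq.~\eqref{eq:clock} for $t\leq0$, and shows that $-B(-w)$ has the law of $B_A$ for every $x$.

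\subsection{Diffusions}

The generator of $Z$ acts as $p^{-1}\nabla\cdot(p\mathbf{D}\nabla f)+p^{-1}\bm J\cdot\nabla f$. The integral in Eq.~\eqref{eq:diff} therefore has drift $p^{-1}\nabla\cdot\bm J+v_S=v_S$ and quadratic variation $2\Theta(t)$, as found in Ref.~\cite{pigolotti}. By the Dambis-Dubins-Schwarz theorem~\cite{revuz}, a continuous martingale that starts at zero and has unbounded quadratic variation is a Wiener process evaluated at that variation. Applied to $S-\Theta$, given $Z(0)=x$, it yields Eq.~\eqref{eq:clock} for $t\geq0$, with $B$ distributed as $B_0$.

The reversed process has the same $p$ and $\mathbf{D}$ and the current $-\bm J$. Its entropy production is $-S(-t)$, and its function $v_S$ is unchanged. Hence Eq.~\eqref{eq:clock} also holds for $t\leq0$, and $-B(-w)$ has the law of $B_0$, given $Z(0)=x$.

In both classes, the past and the future are independent given $Z(0)$. The conditional laws of the two halves of $B$ do not depend on $Z(0)$. The halves are therefore also independent without conditioning.\hfill$\square$

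\section{Comparison of extrema with a sliding window}
\label{app:b}

We prove Eq.~\eqref{eq:main0} for diffusions and Eq.~\eqref{eq:mainA} for single-step processes, together with the cases of equality. Fix $t>0$ and put $\theta=\sigma t$.

\subsection{A pathwise inequality}

Define the sliding minimum and its largest value on $[0,\theta]$,
\begin{equation}
m(w)=\min_{[w-\theta,w]}B,\qquad m^*=\sup_{0\leq w\leq\theta}m(w).
\end{equation}
For $0\leq w\leq\theta$ the window contains the origin, so
\begin{equation}
m(w)=\min\Big\{\min_{[w-\theta,0]}B,\ \min_{[0,w]}B\Big\}.
\end{equation}
The first entry is nondecreasing in $w$ and the second is nonincreasing. Thus $m$ first rises and then falls on $[0,\theta]$. The same is true on every interval of length $\theta$, so $m$ has locally finite variation.

Let $K(w,w')\geq0$ be the total decrease, or negative variation, of $m$ on $[w,w']$. It is additive over adjacent intervals. Because $m$ first rises and then falls,
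\begin{equation}
\min_{[0,\theta]}B=m(\theta)=m^*-K(0,\theta).
\label{eq:exact}
\end{equation}
Both terms on the right are bounded in modulus by $2\max_{[-\theta,\theta]}|B|$, which has a finite mean.

We claim that, for every $T\geq0$,
\begin{equation}
\min_{[0,T]}B\geq m^*-K(0,T).
\label{eq:path}
\end{equation}
Take $u\in[0,T]$ and $w\in[0,\theta]$. If $u\leq w$, then $u$ lies in the window $[w-\theta,w]$, so $B(u)\geq m(w)$. If $u>w$, then $B(u)\geq m(u)\geq m(w)-K(w,u)$. In both cases $B(u)\geq m(w)-K(0,T)$. Minimizing over $u$ and maximizing over $w$ proves the claim.

Equation~\eqref{eq:path} holds path by path, so we may insert the random value $T=\Theta(t)$:
\begin{equation}
S_{\min}(t)\geq m^*-K\big(0,\Theta(t)\big).
\label{eq:pathS}
\end{equation}

\subsection{Average of the additive term}

We next show that
\begin{equation}
\big\langle K\big(0,\Theta(t)\big)\big\rangle=\langle K(0,\theta)\rangle.
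\label{eq:wald}
\end{equation}
The variable $K(n\theta,(n+1)\theta)$ depends only on the increments of $B$ in $[(n-1)\theta,(n+1)\theta]$. By Appendix~\ref{app:a}, these variables are identically distributed. Those with even $n$ are independent, and so are those with odd $n$. The strong law of large numbers and the monotonicity of $K(0,w)$ give, almost surely,
\begin{equation}
\lim_{w\to\infty}\frac{K(0,w)}{w}=\frac{\langle K(0,\theta)\rangle}{\theta}.
\label{eq:Krate}
\end{equation}

Now divide physical time into equal intervals, and let $K_n=K(\Theta(nt),\Theta((n+1)t))$. By Eq.~\eqref{eq:Bdef}, moving the origin of physical time to $u$ replaces $B(w)$ by $B(\Theta(u)+w)-S(u)$. The additive constant does not affect $K$. Hence $K_n$ is the functional $K_0$ evaluated on the trajectory shifted by $nt$, and the sequence $K_n$ is stationary and nonnegative. By Eqs.~\eqref{eq:lln} and~\eqref{eq:Krate}, almost surely
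\begin{equation}
\frac1N\sum_{n=0}^{N-1}K_n
=\frac{K(0,\Theta(Nt))}{\Theta(Nt)}\,\frac{\Theta(Nt)}{N}
\to\langle K(0,\theta)\rangle.
\end{equation}
By Birkhoff's theorem, the averages of a nonnegative stationary sequence converge to a limit whose mean is $\langle K_0\rangle$, whether finite or not. This proves Eq.~\eqref{eq:wald}.

Averaging Eq.~\eqref{eq:pathS} and using Eqs.~\eqref{eq:wald} and~\eqref{eq:exact}, we obtain
\begin{equation}
\langle S_{\min}(t)\rangle\geq\langle m^*\rangle-\langle K(0,\theta)\rangle
=-\Phi_A(\theta).
\end{equation}
The sign of the drift of $B$ played no role. The same argument for $-S$ and $-B$ gives $\langle S_{\max}(t)\rangle\leq\theta+\Phi_A(\theta)$.\hfill$\square$

\subsection{Cases of equality}

If $v_S$ is constant, then $S(t)=B(\sigma t)$ and equality holds at all times.

Suppose that $v_S$ is not constant. With positive probability, $Z$ stays in the set $\{v_S<\sigma\}$ throughout $[0,t]$. Then $\eta=[\theta-\Theta(t)]/3$ is positive. Condition on such a trajectory in $[0,t]$. By the Markov property and Appendix~\ref{app:a}, the continuations of $B$ before $0$ and after $\Theta(t)$ are independent and have the increments of $B_A$. With positive probability there are therefore points
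\[
u_1\in[-\eta,0),\qquad u_2\in(\Theta(t),\Theta(t)+\eta]
\]
at which $B<S_{\min}(t)$. Since $u_2-u_1<\theta$, every window of length $\theta$ that contains the origin contains $u_1$ or $u_2$. Thus $m^*<S_{\min}(t)$, and Eq.~\eqref{eq:pathS} is strict with positive probability. The averaged inequality is then strict as well. The same reasoning applies to $-S$.\hfill$\square$

\section{Extension to arbitrary networks}
\label{app:c}

\subsection{Commensurate steps}

Let all $a_e$ be integer multiples of $A$. We subdivide the transitions while preserving their currents. This is a discrete, driven version of the classical replacement of the edges of a graph by cables~\cite{varopoulos}.

For each transition $e$ from $x$ to $y$ with $a_e=nA$ and $n\geq2$, replace the pair $e,\bar e$ by a path of $n$ links through $n-1$ new states. Give each link the forward flux $J_e/(1-\delta)$ and the backward flux $\delta J_e/(1-\delta)$. Leave all other fluxes unchanged. Give the old states their weights $p_x$ and each new state the weight $\epsilon>0$. Define each rate as the flux divided by the weight of the state that is left.

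Every link carries the current $J_e$, so the currents still balance at each state. The weights, divided by their sum $\mathcal N=1+O(\epsilon)$, are therefore stationary. The refined process is single-step, with entropy production $S^\epsilon$ and mean rate $\sigma/\mathcal N\leq\sigma$.

Inside a path, the refined process moves as a biased walk. By the gambler's-ruin formula, an entry from the end $x$ advances $l\leq n$ links before returning with probability $(1-\delta)/(1-\delta^l)$. For an entry from the end $y$, this probability is $\delta^{l-1}(1-\delta)/(1-\delta^l)$. Entries that reach depth $l$ thus occur at the rates
\begin{equation}
\frac{J_e}{p_x(1-e^{-lA})}\quad\text{and}\quad\frac{J_e}{p_y(e^{lA}-1)}
\label{eq:depth}
\end{equation}
per unit time spent in $x$ and $y$, respectively. For $l=n$ these rates are exactly $k_e$ and $k_{\bar e}$. A completed passage changes $S^\epsilon$ by $\pm nA$, and a failed entry leaves it unchanged.

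With probability $1/\mathcal N$ the refined process starts in an old state, which is then distributed according to $p$. On this event, erase all time spent in the new states. By Eq.~\eqref{eq:depth}, what remains is the original stationary process, and $S^\epsilon$ visits every value that $S$ visits. The time erased before the original clock shows $t$ is $\epsilon U$, with $U$ almost surely finite. The joint law of $U$ and the original trajectory does not depend on $\epsilon$, since $\epsilon$ only rescales the dwell times in the new states.

For $t'>t$, Appendix~\ref{app:b} and the monotonicity of $\Phi_A$ give
\begin{align}
\Phi_A(\sigma t')&\geq-\langle S^\epsilon_{\min}(t')\rangle\nonumber\\
&\geq\mathcal N^{-1}\big\langle-S_{\min}(t)\,
\mathbf{1}_{\{\epsilon U\leq t'-t\}}\big\rangle.
\label{eq:erase}
\end{align}
Letting $\epsilon\to0$ and then $t'\to t$ proves Eq.~\eqref{eq:mainA} for the minimum. For the maximum, replace $-S_{\min}$ by $S_{\max}\geq0$ and $\Phi_A(\sigma t')$ by $\sigma t'+\Phi_A(\sigma t')$.

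If some transition has $n\geq2$, the bounds are strict. Choose $1\leq l<n$. Consider the event that $Z(0)=y$, that the original process makes no transition in $[0,t]$, and that a failed entry from $y$ reaches depth $l$ in the meantime. By Eq.~\eqref{eq:depth}, its probability is
\begin{align}
P_l&=p_ye^{-\kappa_yt}\big(1-e^{-\gamma_lt}\big),\nonumber\\
\gamma_l&=\frac{J_e}{p_y}\left[\frac1{e^{lA}-1}-\frac1{e^{nA}-1}\right]>0,
\end{align}
where $\kappa_y$ is the total rate of the original transitions out of $y$. On this event $S_{\min}(t)=0$, while $S^\epsilon$ reaches $-lA$. Keeping this contribution in Eq.~\eqref{eq:erase} gives
\begin{equation}
-\langle S_{\min}(t)\rangle+lA\,P_l\leq\Phi_A(\sigma t).
\label{eq:gap}
\end{equation}
Failed entries from $x$ give the corresponding gap for the maximum, with $y$ replaced by $x$. Together with Appendix~\ref{app:b}, this proves part (iii) for Eq.~\eqref{eq:mainA}.\hfill$\square$

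\subsection{Arbitrary steps}

Given any jump process and any $A>0$, round each positive step up to $a_e^A=A\lceil a_e/A\rceil$, and set $a^A_{\bar e}=-a_e^A$. For every transition out of $x$ with $a_e\neq0$, define
\begin{equation}
k_e^A=\frac{J_e}{p_x\big(1-e^{-a_e^A}\big)}>0.
\end{equation}
Leave the other rates unchanged. The fluxes $p_xk_e^A$ have the currents $J_e$ and the entropy steps $a_e^A$. Thus $p$ remains stationary, and Eq.~\eqref{eq:mainA} applies to the rounded process. As $A\to0$, its rates, its steps and its entropy production rate $\sigma^A$ converge to those of the original process.

The average $-\langle S_{\min}(t)\rangle$ is a sum over initial states and finite sequences of transitions. Each term is the probability that exactly this sequence occurs in $[0,t]$, times the depth of its minimum. The terms are nonnegative and continuous in the rates and steps. By Fatou's lemma,
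\begin{equation}
-\langle S_{\min}(t)\rangle\leq\lim_{A\to0}\Phi_A(\sigma^At)=\Phi_0(\sigma t),
\end{equation}
where we used the joint continuity of $\Phi_A(\theta)$ shown in Appendix~\ref{app:d}. The maximum is treated in the same way. This proves Eq.~\eqref{eq:main0}.

Finally, fix a transition with $a_e>0$ and apply Eq.~\eqref{eq:gap} to the rounded process, with $l=\lfloor n/2\rfloor$. As $A\to0$, we have $lA\to a_e/2$ and $nA\to a_e$, so $lAP_l$ has a positive limit. Hence both inequalities in Eq.~\eqref{eq:main0} are strict for every jump process. This completes part (iii).\hfill$\square$

\section{Relaxation spectrum and time of the minimum}
\label{app:d}

\subsection{The master curve as a Mar\v{c}enko-Pastur integral}

Differentiating Eq.~\eqref{eq:Phi0} gives
\begin{align}
\Phi_0'(\theta)&=\frac{e^{-\theta/4}}{\sqrt{\pi\theta}}-\frac12\erfc\frac{\sqrt\theta}{2},\\
\Phi_0''(\theta)&=-\frac{e^{-\theta/4}}{2\sqrt\pi\,\theta^{3/2}}.
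\end{align}
The first line implies $\Phi_0(\theta)\leq2\sqrt{\theta/\pi}$, with asymptotic equality as $\theta\to0$. Now set $\delta=c=1$ in the integral~\eqref{eq:PhiA} and substitute $k=1/\lambda$. Its second derivative is
\begin{equation}
-\frac1{2\pi}\int_{1/4}^\infty e^{-k\theta}\sqrt{4k-1}\,\dd k
=-\frac{e^{-\theta/4}}{2\sqrt\pi\,\theta^{3/2}}.
\end{equation}
Both functions vanish at $\theta=0$ and tend to one at infinity, so they agree.

The substitution $\lambda=1+\delta+2\sqrt\delta\cos\varphi$, $0<\varphi<\pi$, turns $\rho_\delta(\lambda)\dd\lambda$ into $2\sin^2\!\varphi\,\dd\varphi/(\pi\lambda)$. Since $\lambda\geq\sin^2\!\varphi$, dominated convergence shows that $\Phi_A(\theta)$ is jointly continuous for $A\geq0$ and $\theta\geq0$.\hfill$\square$

\subsection{Positivity of the spectrum}

Consider a single-step process. An upward excursion begins with an up step and ends when $S$ first returns to the value it had before that step. Let $\psi(u)\dd u$ be the stationary number, per unit time, of upward excursions with duration in $[u,u+\dd u]$.

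Down steps occur at the mean rate $q_-\sigma$. A down step at time $t$ lowers the running minimum by $A$, unless it ends an upward excursion that began after time zero. Therefore
\begin{equation}
-\frac{\dd}{\dd t}\langle S_{\min}(t)\rangle
=A\Big[q_-\sigma-\int_0^t\psi(u)\,\dd u\Big].
\label{eq:excursion}
\end{equation}

During an excursion, let $h=1,2,\dots$ be the height of $S$ above its base level, in units of $A$. Let $\mathbf{L}$ be the generator of $(Z,h)$, with absorption at $h=0$. Because $F_{\bar e}=e^{-a_e}F_e$, this generator obeys detailed balance with respect to the weights $p_x\delta^{1-h}$. It is thus a bounded, self-adjoint and nonpositive operator for the scalar product $(\cdot,\cdot)$ with these weights. We can now use the spectral method familiar from birth-death processes~\cite{karlin}.

Excursions begin in $(x,1)$ at the rate $p_xr_-(x)/\delta$, which is the flux of up steps into $x$. They end from $(y,1)$ at the rate $r_-(y)$. With $g(x,h)=r_-(x)\mathbf{1}_{\{h=1\}}$, the spectral theorem gives
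\begin{equation}
\psi(u)=\delta^{-1}\big(g,e^{u\mathbf{L}}g\big)=\int_0^\infty e^{-ku}\,\omega(\dd k)
\end{equation}
for a finite positive measure $\omega$.

The right-hand side of Eq.~\eqref{eq:excursion} is nonnegative and nonincreasing. It tends to zero because $\langle S_{\min}\rangle$ is finite. Hence it equals $A\int_t^\infty\psi(u)\dd u$, and $\omega$ has no atom at zero. Integrating once more gives
\begin{equation}
R(t)=\frac{A}{c\delta}\int_0^\infty e^{-kt}\,\frac{\omega(\dd k)}{k^2}.
\end{equation}
With $\tau=1/k$ this is Eq.~\eqref{eq:spectrum}. The measure $\mu$ is normalized because $R(0)=1$.\hfill$\square$

\subsection{Time of the global minimum}

Let $H(t)=S(t)-S_{\min}(t)$. The event $\T_{\min}>t$ occurs when $S$ falls strictly below $S_{\min}(t)$ after time $t$. The process $B_A$ ever falls by an amount $b$ with probability $e^{-b}$, where $b$ is a multiple of $A$ if $A>0$. By Appendix~\ref{app:a} and the Markov property,
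\begin{equation}
P(\T_{\min}>t)=\delta\big\langle e^{-H(t)}\big\rangle.
\label{eq:TH}
\end{equation}

The process $c\delta e^{-H(t)}-S_{\min}(t)$ is a martingale of Az\'ema-Yor type~\cite{azema}. For a single-step process, Eq.~\eqref{eq:rates} shows that $e^{-H}$ has no drift when $H>0$. When $H=0$, the two terms have the drifts $-c\delta(1-\delta)r_+$ and $A\delta r_+$, which cancel. For a diffusion, $S_{\min}$ changes only when $H=0$, and It\^o's formula gives
\begin{equation}
\dd\big(e^{-H}-S_{\min}\big)=-e^{-H}\,\dd(S-\Theta).
\label{eq:AY}
\end{equation}
In both cases $c\delta\langle e^{-H(t)}\rangle=c\delta+\langle S_{\min}(t)\rangle$, that is, $\langle e^{-H(t)}\rangle=R(t)$. Together with Eq.~\eqref{eq:TH}, this gives $P(\T_{\min}>t)=\delta R(t)$.\hfill$\square$

\section{Two counterexamples}
\label{app:e}

\subsection{Asymmetry between maxima and minima}

For the ring of Sec.~\ref{sec4}, $p_j=C/\nu_j$ with $C^{-1}=\sum_j\nu_j^{-1}$. The forward and backward fluxes are $Ce^{\pm A/2}$ on every link, so the process is single-step. Let $\tilde\psi$ be the analog of $\psi$ for downward excursions. The maximum obeys the analog of Eq.~\eqref{eq:excursion}, with $q_+$ and $\tilde\psi$. The left-hand side $\Delta(t)$ of Eq.~\eqref{eq:ring} therefore satisfies
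\begin{equation}
\Delta''=A(\psi-\tilde\psi),\qquad\Delta(0)=\Delta'(0)=0.
\end{equation}
Two-step excursions that dwell in site $j$ contribute $C\nu_je^{-2\nu_ju\cosh(A/2)}$ to both $\psi(u)$ and $\tilde\psi(u)$. Four-step excursions through $j,j+1,j$ contribute $C\nu_j^2\nu_{j+1}u^2/2+O(u^3)$ to $\psi$. Those through $j+1,j,j+1$ contribute $C\nu_j\nu_{j+1}^2u^2/2+O(u^3)$ to $\tilde\psi$. Longer excursions contribute $O(u^4)$. Hence
\begin{equation}
\Delta(t)=\frac{ACt^4}{24}\sum_{j=1}^3\nu_j\nu_{j+1}(\nu_j-\nu_{j+1})+O(t^5),
\end{equation}
and factorizing the sum gives Eq.~\eqref{eq:ring}.\hfill$\square$

\subsection{The martingale property is not sufficient}

We use the stopping rule that is extremal in the maximal inequality of Dubins and Schwarz~\cite{dubins}. Stop $B_0$ when it first lies $b>0$ above its running minimum. This time is almost surely finite, also when the drift is reversed, so the stopped process $e^{-B_0}$ is a uniformly integrable martingale. By Eq.~\eqref{eq:AY}, the stopped path has the mean minimum $-(1-e^{-b})$. Its mean final value is therefore $\theta_b=b-1+e^{-b}$.

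Take independent copies of this path. Compress each into a time interval of length $\epsilon t$, $0<\epsilon<1$, using a fixed increasing map of $[0,\epsilon t)$ onto $[0,\infty)$. Start one copy in every period $t$, with a uniformly distributed overall phase, and join the copies by constant pieces.

The resulting process $S$ is continuous and has stationary increments. Moreover, $e^{-S}$ is a martingale and $\langle S(t)\rangle=\theta_b$. With probability $1-\epsilon$, the interval $[0,t]$ begins on one of the joining pieces and contains the whole of the next copy. Thus
\begin{equation}
-\langle S_{\min}(t)\rangle\geq(1-\epsilon)(1-e^{-b}).
\end{equation}
As $b\to0$, we have $1-e^{-b}\sim\sqrt{2\theta_b}$ and $\Phi_0(\theta_b)\sim2\sqrt{\theta_b/\pi}$. For small $b$ and $\epsilon$, the ratio of this lower bound to $\Phi_0(\theta_b)$ is arbitrarily close to $\sqrt{\pi/2}>1$.\hfill$\square$

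\end{document}
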